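\documentclass[12pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Dq}{\mathcal{D}_{\QCoh}}
\newcommand{\Dim}{\mathcal{D}^{\mathrm{im}}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
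\newtheorem{remark}[prop]{Remark}
\newtheorem{notation}[prop]{Notation}

\title[Cellular complexes]{Cellular complexes and the Derived Category of a Locally Noetherian Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every locally Noetherian scheme the unbounded derived category of quasicoherent sheaves is equivalent to the derived category of complexes with quasicoherent cohomology. Hartshorne proved this for bounded below complexes and conjectured it for regular schemes of finite dimension, a case recently settled by Goodbody. We assume neither regularity, finite dimension, quasicompactness nor separatedness. The proof attaches to each complex a unique minimal complex of injectives which, unlike a $K$-injective resolution, is compatible with restriction to open sets. We compute its terms. The method extends to algebraic spaces and to many non-quasicompact stacks, while the corresponding statement for separated schemes is false. We also show that the immaculate complexes admit a bounded $t$-structure only on regular schemes, and we disprove a conjecture on their Hochschild cohomology.
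\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A scheme $X$ has two natural derived categories. The first is $\D(\QCoh(X))$, where one can use the homological algebra of a Grothendieck category. The second is the category $\Dq(X)$ of complexes of $\OO_X$-modules with quasicoherent cohomology, where one can work locally and glue. To use both kinds of argument at once, one needs the comparison functor
\[
\Psi_X\colon \D(\QCoh(X)) \to \Dq(X)
\]
to be an equivalence. An example of Verdier \cite[Expos\'e II, Appendice I]{SGA6} shows that some hypothesis on $X$ is needed.

For locally Noetherian schemes the problem goes back to \emph{Residues and Duality}. Hartshorne proved that $\Psi_X$ is an equivalence on bounded below complexes \cite[Corollary II.7.19]{Har66}. He left the unbounded case open, and conjectured that it holds for regular schemes of finite dimension \cite[p.~136]{Har66}. The unbounded statement is now known for quasicompact separated schemes \cite[Corollary 5.5]{BN93} and for Noetherian schemes \cite[Tag 09T4]{Stacks}. Goodbody recently proved Hartshorne's conjecture without quasicompactness, using strong generation by injectives \cite[Theorem 3.15]{Goo26}. The same theorem shows that this kind of generation is equivalent to $X$ being regular and finite-dimensional, so the method stops there.

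In this article we solve the problem for all locally Noetherian schemes.

\begin{theorem}[Theorem \ref{main}]\label{intromain}
Let $X$ be a locally Noetherian scheme. Then $\Psi_X\colon \D(\QCoh(X)) \to \Dq(X)$ is an equivalence.
\end{theorem}

Without quasicompactness there is no finite cover to induct on, and $\QCoh(X)$ need not be a locally Noetherian category \cite[p.~135]{Har66}. One cannot argue locally with $K$-injective complexes of quasicoherent sheaves either. Even on an affine scheme, they need not stay $K$-injective after localisation (\cite[Section 6]{Nee96}, \cite{CI10}). Theorem \ref{intromain} is also not a formal consequence of the Noetherian case, since quasicompactness cannot be removed from the separated case.

\begin{theorem}[Theorem \ref{separated}]
There is an open subscheme $X$ of an affine scheme such that $\Psi_X$ is not full, although $\Psi_U$ is an equivalence for every quasicompact open $U \subseteq X$.
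\end{theorem}

Our main tool is a class of complexes of quasicoherent injectives which we call cellular (Definition \ref{celldefn}). These are the complexes which are locally built from injective resolutions of perfect complexes. Over a separated Noetherian scheme they form the image of the left adjoint in Krause's recollement \cite{Kra05}. We show that minimal cellular complexes can be glued, as actual complexes of sheaves, along an arbitrary open cover. This produces a resolution whose terms can be written down. Let $E(x)$ denote the injective hull of the residue field $k(x)$, and let $\mu_i(x)$ denote the $i$-th Bass number of $\OO_{X,x}$.

\begin{theorem}[Theorems \ref{resolution} and \ref{bass}]\label{introres}
Let $X$ be a locally Noetherian scheme and $M \in \Dq(X)$.
\begin{enumerate}
\item $M$ is isomorphic to a minimal cellular complex $C(M)$, which is unique up to isomorphism of complexes.
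\item $C(M)|_U \cong C(M|_U)$ for every open $U \subseteq X$.
\item The multiplicity of $E(x)$ in $C(M)^n$ is
\[
\sum_{i \geq 0} \mu_i(x) \cdot \dim_{k(x)} H^{n-i}\bigl(k(x) \otimes^{\mathbb{L}}_{\OO_{X,x}} M_x\bigr).
\]
\end{enumerate}
\end{theorem}

In particular, the points appearing in $C(M)$ are exactly those in the support of $M$ in the sense of Foxby. Chen and Iyengar \cite{CI10} showed that this fails for minimal $K$-injective resolutions. We also deduce that Krause's recollement exists, and that $\D(\QCoh(X))$ is left complete, on every locally Noetherian scheme (Corollary \ref{recollement}).

The gluing argument uses little about schemes. It extends the Noetherian case of a theorem of Hall, Neeman and Rydh \cite[Theorem 1.2]{HNR19} to non-quasicompact stacks, which are common in moduli theory.

\begin{theorem}[Theorem \ref{stacks}]
Let $X$ be an algebraic stack. Suppose $X$ is covered by Noetherian affine-pointed open substacks $U$ for which $\Dq(U)$ is compactly generated. Then $\Psi_X$ is an equivalence.
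\end{theorem}

This applies to all quasiseparated locally Noetherian algebraic spaces. It also applies to the stack of vector bundles on a projective variety in characteristic zero.

Finally we settle two problems from \cite{Goo26}. The immaculate complexes $\Dim(X)$ are the complexes represented by a bounded complex whose terms are finite sums of sheaves $E(x)$. We write $\inj(X)$ for the full subcategory of $\QCoh(X)$ on the $E(x)$. The first result answers \cite[Remark 7.12 (4)]{Goo26}, and the second disproves \cite[Conjecture 11.8]{Goo26}.

\begin{theorem}[Theorem \ref{tstructure}]
A locally Noetherian scheme $X$ is regular if and only if $\Dim(X)$ admits a bounded $t$-structure.
\end{theorem}

\begin{theorem}[Theorem \ref{HH}]
If $X$ is a smooth connected projective curve over a field $k$, then $HH^1_k(\inj(X)) \not\cong HH^1_k(X)$.
\end{theorem}

Section \ref{injsec} collects the facts about injectives that we use. Section \ref{localsec} treats cellular complexes over Noetherian open sets, and in Section \ref{gluesec} we glue them and prove Theorem \ref{intromain}. Section \ref{basssec} computes their terms. The separated counterexample is in Section \ref{egsec}. Section \ref{immacsec} concerns immaculate complexes and is independent of the rest. Section \ref{stacksec} treats stacks.

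\section{Injectives over Locally Noetherian Schemes}\label{injsec}

In this section we record the known results on which Sections \ref{localsec} and \ref{gluesec} depend. Until Section \ref{egsec}, $X$ denotes a locally Noetherian scheme.

\begin{notation}
We write $\D(X) = \D(\Mod \OO_X)$, and $\Hom_K$ for homotopy classes of chain maps. A \emph{complex of injectives} is a complex of injective objects of $\QCoh(X)$. Their homotopy category is $K(\Inj X)$. Brutal truncations are denoted by $\sigma$ and smart truncations by $\tau$.

We call an open subset of $X$ \emph{small} if it is quasicompact. The small opens cover $X$, and every open subset of a small open is small.
\end{notation}

\begin{remark}\label{general}
Every complex in a Grothendieck category has a quasi-isomorphism to a $K$-injective complex with injective terms \cite[Tag 079P]{Stacks}. For an open immersion $j\colon U \to X$, restriction of $\OO_X$-modules has an exact left adjoint $j_!$, and $j_!j^*F \to F$ is mono. This has two consequences.
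\begin{enumerate}
\item Restriction preserves $K$-injective complexes of $\OO_X$-modules.
\item If $J$ is an injective $\OO_X$-module, then $U \mapsto \Hom_U(F|_U,J|_U)$ is a flasque sheaf for every $\OO_X$-module $F$.
\end{enumerate}
\end{remark}

The next theorem follows from \cite[Section II.7]{Har66} and \cite[Section 2.1]{Con00}. Lemma \ref{stackinj} gives a proof in greater generality.

\begin{theorem}\label{injfacts}
\
\begin{enumerate}
\item Injectives in $\QCoh(X)$ restrict to injectives on every open. A quasicoherent sheaf which is injective on each member of an open cover is injective. Injectives are closed under direct sums.
\item If $E,F \in \QCoh(X)$ and $E$ is injective, then $U \mapsto \Hom_U(F|_U,E|_U)$ is a flasque sheaf.
\item If $W \subseteq U$ are small opens, then the restriction $\QCoh(U) \to \QCoh(W)$ preserves essential monomorphisms.
\end{enumerate}
\end{theorem}

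\begin{theorem}\label{perffacts}
Let $U$ be a small open.
\begin{enumerate}
\item $\Psi_U$ is fully faithful on bounded below complexes.
\item $\Dq(U)$ is compactly generated. Its compact objects have bounded cohomology, and they restrict to compact objects on every open subset of $U$.
\item For each compact $P$ there is an $r$ such that $\Hom_{\D(U)}(P,M) = 0$ whenever $M \in \Dq(U)$ has cohomology only in degrees at most $-r$.
\end{enumerate}
\end{theorem}

Here (1) is part of \cite[Corollary II.7.19]{Har66}. Part (2) follows from \cite[Theorem 3.1.1]{BVdB03}, which also identifies the compact objects with the perfect complexes. Part (3) holds because $\mathbb{R}\Gamma(U,-)$ has finite cohomological dimension on $\Dq(U)$ \cite[Tag 08D5]{Stacks}.

A complex of injectives $I$ is \emph{homotopically minimal} if $\ker(d^n)$ is essential in $I^n$ for all $n$. We use two facts from \cite[Appendix B]{Kra05}. Every complex of injectives is homotopy equivalent to a homotopically minimal one. A homotopy equivalence between homotopically minimal complexes is an isomorphism.

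The following lemma will take the place of induction on a finite cover.

\begin{lemma}\label{flasque}
Let $A$ be a complex of flasque sheaves of Abelian groups on a topological space $Y$. Suppose $Y$ has an open cover $(V_\alpha)$ such that $A(W)$ is acyclic for every open $W$ contained in some $V_\alpha$. Then $A(Y)$ is acyclic.
\end{lemma}

\begin{proof}
Let $s \in A^n(Y)$ be a cocycle. Consider the pairs $(U,t)$ with $U$ open, $t \in A^{n-1}(U)$ and $dt = s|_U$, ordered by extension. By the sheaf condition and Zorn's lemma there is a maximal pair $(U,t)$.

Suppose $V_\alpha \not\subseteq U$. Choose $t' \in A^{n-1}(V_\alpha)$ with $dt' = s|_{V_\alpha}$. On $U \cap V_\alpha$ the difference $t - t'$ is a cocycle, so it equals $du$ for some $u$. Extend $u$ to $V_\alpha$. Then $t$ and $t' + du$ glue to a primitive of $s$ over $U \cup V_\alpha$, which contradicts maximality. Hence $U = Y$.
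\end{proof}

\section{Cellular complexes over Small Opens}\label{localsec}

In this section $U$ is a small open. By Theorem \ref{injfacts} (1), $K(\Inj U)$ has coproducts and they are computed termwise. So the functor $K(\Inj U) \to \Dq(U)$ preserves them.

By Theorem \ref{perffacts}, induction on the number of cohomology sheaves shows that a compact object of $\Dq(U)$ is represented by a bounded complex $P$ of quasicoherent sheaves. We let $P \to iP$ denote a bounded below injective resolution in $\QCoh(U)$.

\begin{defn}
Let $\LL(U) \subseteq K(\Inj U)$ be the localising subcategory generated by the complexes $iP$ with $P$ compact.
\end{defn}

\begin{lemma}\label{restrict}
Restriction to an open $W \subseteq U$ sends $\LL(U)$ into $\LL(W)$, and it preserves homotopically minimal complexes.
\end{lemma}

\begin{proof}
Restriction is exact and preserves injectives and coproducts. It sends $iP$ to an injective resolution of the compact object $P|_W$, which proves the first claim. The second follows from Theorem \ref{injfacts} (3).
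\end{proof}

\begin{lemma}\label{localhom}
If $I \in \LL(U)$ and $N \in K(\Inj U)$, then the map
\[
\Hom_K(I,N) \to \Hom_{\D(U)}(I,N)
\]
is bijective.
\end{lemma}

\begin{proof}
The complexes $I$ for which this holds for all $N$ form a localising subcategory. So we may take $I = iP$.

The cone $B$ of $P \to iP$ is acyclic and bounded below. For $n \gg 0$ we have $\Hom_K(B,N) = \Hom_K(B,\sigma_{\geq -n}N)$. This group vanishes, as $\sigma_{\geq -n}N$ is $K$-injective in $\QCoh(U)$. The same holds for shifts of $B$, so $\Hom_K(iP,N) \cong \Hom_K(P,N)$.

It remains to compare $\Hom_K(P,-)$ with $\Hom_{\D(U)}(P,-)$. Apply both functors to the triangle
\[
\sigma_{\geq -n}N \to N \to \sigma_{<-n}N.
\]
They agree on all shifts of the first term by Theorem \ref{perffacts} (1). For $n \gg 0$ they both vanish on $\sigma_{<-n}N$ and on $\Sigma^{-1}\sigma_{<-n}N$. For the first functor this is because $P$ is bounded, and for the second it is Theorem \ref{perffacts} (3). Hence they agree on $N$.
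\end{proof}

\begin{prop}\label{localexist}
The functor $\LL(U) \to \Dq(U)$ is an equivalence. Every object of $\Dq(U)$ is isomorphic to a homotopically minimal complex in $\LL(U)$.
\end{prop}

\begin{proof}
The functor is fully faithful by Lemma \ref{localhom}, and it preserves coproducts. So its essential image is a localising subcategory. This image contains the compact objects and is therefore all of $\Dq(U)$. The second claim follows since $\LL(U)$ is closed under homotopy equivalence.
\end{proof}

\begin{remark}
For separated $U$, Proposition \ref{localexist} is due to Krause \cite{Kra05}, and the inverse equivalence is his functor $Q_\lambda$. The same functor is called $\Xi$ in Gaitsgory's theory of ind-coherent sheaves \cite{Gai13}. The good behaviour of that theory under Zariski localisation suggested the approach of the next section.
\end{remark}

\section{Gluing Cellular complexes}\label{gluesec}

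We now pass from the small opens to the whole of $X$. We first compute morphisms out of a cellular complex, and then use this computation to construct enough of them.

\begin{defn}\label{celldefn}
A complex of injectives $I$ on $X$ is \emph{cellular} if $X$ is covered by small opens $U$ with $I|_U \in \LL(U)$. It is \emph{minimal cellular} if the cover can be chosen so that each $I|_U$ is also homotopically minimal.
\end{defn}

By Theorem \ref{injfacts} (1) and Lemma \ref{restrict}, both properties pass to open subsets and can be checked on an open cover. The cellular complexes form a triangulated subcategory of $K(\Inj X)$ which is closed under homotopy equivalence.

\begin{prop}\label{globalhom}
If $I$ is cellular and $N$ is a complex of injectives on $X$, then the map
\[
\Hom_K(I,N) \to \Hom_{\D(X)}(I,N)
\]
is bijective.
\end{prop}

\begin{proof}
Choose a quasi-isomorphism $N \to J$ to a $K$-injective complex of injective $\OO_X$-modules, and let $B$ be its cone. Define a complex of sheaves $A$ by
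\[
A^n(W) = \prod_{a \in \mathbb{Z}} \Hom_W(I^a|_W,B^{a+n}|_W),
\]
with the usual differential of a Hom complex. Each term of $B$ is the sum of a quasicoherent injective and an injective $\OO_X$-module. So each $A^n$ is flasque, by Theorem \ref{injfacts} (2) and Remark \ref{general} (2).

Let $U$ be a small open with $I|_U \in \LL(U)$, and let $W \subseteq U$ be open. Then $I|_W \in \LL(W)$ and $J|_W$ is $K$-injective. By Lemma \ref{localhom}, the map
\[
\Hom_K(I|_W,\Sigma^n N|_W) \to \Hom_K(I|_W,\Sigma^n J|_W) \cong \Hom_{\D(W)}(I|_W,\Sigma^n N|_W)
\]
is bijective for all $n$. This says that $A(W)$ is acyclic. By Lemma \ref{flasque}, $A(X)$ is acyclic. Therefore $\Hom_K(I,N) \cong \Hom_K(I,J) \cong \Hom_{\D(X)}(I,N)$.
\end{proof}

\begin{lemma}\label{unique}
Let $I$ and $I'$ be minimal cellular complexes. Every isomorphism $I \to I'$ in $\D(X)$ is represented by an isomorphism of complexes.
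\end{lemma}

\begin{proof}
By Proposition \ref{globalhom}, the functor from cellular complexes in $K(\Inj X)$ to $\D(X)$ is fully faithful. So the isomorphism is represented by a homotopy equivalence $\phi$. By Lemma \ref{restrict}, $X$ is covered by small opens on which both complexes are homotopically minimal. On each of these $\phi$ is an isomorphism.
\end{proof}

\begin{theorem}\label{resolution}
Every $M \in \Dq(X)$ is isomorphic in $\D(X)$ to a minimal cellular complex $C(M)$. This complex is unique up to isomorphism of complexes, and $C(M)|_U \cong C(M|_U)$ for every open $U$.
\end{theorem}

\begin{proof}
The second sentence follows from Lemma \ref{unique}, so we prove existence. Represent $M$ by a $K$-injective complex $J$ of injective $\OO_X$-modules. Choose a cover $(V_\alpha)_{\alpha<\lambda}$ by small opens, indexed by an ordinal, and put $U_\alpha = \bigcup_{\beta<\alpha}V_\beta$.

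For each $\alpha \leq \lambda$ we construct a minimal cellular complex $I_\alpha$ on $U_\alpha$ and a chain map
\[
f_\alpha\colon I_\alpha \to J|_{U_\alpha}
\]
which is a quasi-isomorphism. We do this so that $(I_\alpha,f_\alpha)$ restricts to $(I_\beta,f_\beta)$ for $\beta<\alpha$, strictly and not just up to homotopy. For $\alpha = 0$ there is nothing to do. At a limit ordinal the sheaves and maps already constructed glue, and the required properties are local.

Suppose $(I_\alpha,f_\alpha)$ is given, and put $V = V_\alpha$ and $W = U_\alpha \cap V$. By Proposition \ref{localexist} there is a homotopically minimal $I' \in \LL(V)$ which is isomorphic to $J|_V$ in $\D(V)$. Since $J|_V$ is $K$-injective, this isomorphism is represented by a chain map $f'\colon I' \to J|_V$.

Both $I'|_W$ and $I_\alpha|_W$ are minimal cellular. By Lemma \ref{unique} there is an isomorphism of complexes $\phi\colon I'|_W \to I_\alpha|_W$ such that $f_\alpha\phi = f'$ in $\D(W)$. As $J|_W$ is $K$-injective, we have
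\[
f_\alpha\phi - f' = dh + hd \quad \text{over } W
\]
for some maps $h^n\colon I'^n|_W \to J^{n-1}|_W$. By Remark \ref{general} (2), each $h^n$ extends to a map $\tilde h^n\colon I'^n \to J^{n-1}|_V$.

Replace $f'$ by the homotopic map $f' + d\tilde h + \tilde h d$. It is still a quasi-isomorphism, and it now equals $f_\alpha\phi$ over $W$. So we can glue $(I_\alpha,f_\alpha)$ and $(I',f')$ along $\phi$ to obtain $(I_{\alpha+1},f_{\alpha+1})$. Finally we take $C(M) = I_\lambda$.
\end{proof}

\begin{theorem}\label{main}
If $X$ is a locally Noetherian scheme, then
\[
\Psi_X\colon \D(\QCoh(X)) \to \Dq(X)
\]
is an equivalence.
\end{theorem}

\begin{proof}
The functor is essentially surjective by Theorem \ref{resolution}.

Let $M,N \in \D(\QCoh(X))$. We may assume both are complexes of injectives which are $K$-injective in $\QCoh(X)$. By Proposition \ref{globalhom}, the isomorphism $C(M) \to M$ in $\D(X)$ is represented by a chain map. This is a quasi-isomorphism of complexes of quasicoherent sheaves, so we may replace $M$ by $C(M)$. Consider the maps
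\[
\Hom_K(C(M),N) \to \Hom_{\D(\QCoh(X))}(C(M),N) \xrightarrow{\Psi_X} \Hom_{\D(X)}(C(M),N).
\]
The first is bijective by the choice of $N$. The composite is bijective by Proposition \ref{globalhom}. Hence $\Psi_X$ is fully faithful.
\end{proof}

Let $K_{\mathrm{ac}}(\Inj X) \subseteq K(\Inj X)$ denote the acyclic complexes.

\begin{cor}\label{recollement}
Let $X$ be a locally Noetherian scheme.
\begin{enumerate}
\item The functor $K(\Inj X) \to \D(\QCoh(X))$ has fully faithful left and right adjoints. So the sequence
\[
K_{\mathrm{ac}}(\Inj X) \to K(\Inj X) \to \D(\QCoh(X))
\]
extends to a recollement. The image of the left adjoint consists of the cellular complexes.
\item $\D(\QCoh(X))$ is left complete, that is, every $M$ is the homotopy limit of its truncations $\tau_{\geq -n}M$.
\end{enumerate}
\end{cor}

\begin{proof}
The right adjoint is given by $K$-injective resolutions. By Proposition \ref{globalhom} and Theorems \ref{resolution} and \ref{main}, the cellular complexes map by an equivalence to $\D(\QCoh(X))$. The same results give $\Hom_K(C(M),N) \cong \Hom_{\D(\QCoh(X))}(M,N)$ for all $N \in K(\Inj X)$. This proves (1).

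The category $\Dq(X)$ is left complete by \cite[Appendix B]{HNR19}. Since $\Psi_X$ is a $t$-exact equivalence, (2) follows.
\end{proof}

\begin{remark}
Part (1) was proved for separated Noetherian schemes in \cite{Kra05}. Part (2) fails for general Grothendieck categories \cite{Nee11}.
\end{remark}

\section{Application: Bass Numbers and Support}\label{basssec}

In this section we compute the terms of $C(M)$. Fix $x \in X$ and put $R = \OO_{X,x}$ and $k = k(x)$, so that $\mu_i(x) = \dim_k\Ext^i_R(k,R)$.

We use two facts from Matlis theory \cite[Theorem 2.1 and Lemmas 2.5 and 2.6]{Goo26}. An injective quasicoherent sheaf $G$ is a direct sum of sheaves $E(y)$, and $E(x)$ occurs with multiplicity $\dim_k\Hom_R(k,G_x)$. If $I$ is homotopically minimal on a neighbourhood of $x$, then $\Hom_R(k,I_x)$ has zero differential.

\begin{theorem}\label{bass}
Let $M \in \Dq(X)$. The multiplicity of $E(x)$ in $C(M)^n$ is the cardinal
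\[
\sum_{i\geq 0}\mu_i(x)\cdot\dim_k H^{n-i}(k\otimes^{\mathbb{L}}_R M_x).
\]
In particular, $E(x)$ is a summand of some term of $C(M)$ if and only if $k\otimes^{\mathbb{L}}_R M_x \neq 0$.
\end{theorem}

\begin{proof}
By the facts above, the multiplicity is $\dim_k H^n\Hom_R(k,C(M)_x)$. This depends only on the homotopy type of $C(M)_x$. Taking stalks is exact and preserves injectives, coproducts and perfect complexes. So $C(M)_x \in \LL(\Spec R)$.

Let $R \to D$ be the minimal injective resolution. Let $F \to M_x$ be a semifree resolution, so $F$ is a union of subcomplexes $0 = F_0 \subseteq F_1 \subseteq \cdots$ in which each $F_{m+1}/F_m$ is a sum of shifts of $R$. The terms of $F \otimes_R D$ are sums of injectives, hence injective. By induction each $F_m \otimes_R D$ lies in $\LL(\Spec R)$. Tensoring the degreewise split exact sequence
\[
0 \to \bigoplus_m F_m \to \bigoplus_m F_m \to F \to 0
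\]
with $D$ shows that $F \otimes_R D$ does too. Since $F$ is $K$-flat, $F \to F\otimes_R D$ is a quasi-isomorphism. So $C(M)_x$ is homotopy equivalent to $F \otimes_R D$ by Proposition \ref{localexist}.

As $k$ is finitely presented and the terms of $F$ are free, we have
\[
\Hom_R(k,F\otimes_R D) \cong (F \otimes_R k)\otimes_k\Hom_R(k,D).
\]
The last factor has zero differential and has dimension $\mu_i(x)$ in degree $i$. This gives the formula. The final claim holds because $\mu_i(x) \neq 0$ when $i$ is the depth of $R$.
\end{proof}

\begin{remark}
The points with $k\otimes^{\mathbb{L}}_R M_x \neq 0$ form the support of $M$ in the sense of \cite{Fox79}. For bounded below complexes over a Noetherian ring, Foxby showed that these are the points appearing in the minimal injective resolution. The examples of \cite{CI10} show that the minimal $K$-injective resolution of an unbounded complex can involve extra points. Theorem \ref{bass} says that $C(M)$ never does.
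\end{remark}

As a consequence, Theorem \ref{main} holds with supports. For a specialisation closed subset $Z \subseteq X$, let $\QCoh_Z(X)$ denote the quasicoherent sheaves whose stalks vanish outside $Z$.

\begin{cor}
The functor $\D(\QCoh_Z(X)) \to \D(X)$ is fully faithful. Its essential image consists of the complexes with cohomology in $\QCoh_Z(X)$.
\end{cor}

\begin{proof}
The localising subcategory $\QCoh_Z(X) \subseteq \QCoh(X)$ is closed under injective hulls by \cite[Theorem 2.1 (4)]{Goo26}. So it is a Grothendieck category whose injectives are injective in $\QCoh(X)$. If $M$ has cohomology in $\QCoh_Z(X)$, then $C(M)$ has terms in $\QCoh_Z(X)$ by Theorem \ref{bass}. The proof of Theorem \ref{main} now applies.
\end{proof}

Over a singular scheme $C(M)$ can differ from the usual injective resolution even when $M$ is a sheaf. The difference detects two familiar properties.

\begin{cor}
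Let $X$ be a locally Noetherian scheme.
\begin{enumerate}
\item $X$ is Gorenstein if and only if every $E(x)$, placed in degree zero, is cellular.
\item $X$ is regular if and only if every complex of injectives is cellular.
\end{enumerate}
\end{cor}

\begin{proof}
If $E(x)$ is cellular then $C(E(x)) = E(x)$. Theorem \ref{bass} then forces $\sum_i\mu_i(x) = 1$, so $R$ is Gorenstein.

Conversely, suppose $R$ is Gorenstein of dimension $d$. Then $\mu_d(x) = 1$ is its only non-zero Bass number, and $k\otimes^{\mathbb{L}}_R E(x)_x \cong \Sigma^d k$ by Matlis duality. For $y \neq x$, some element of the maximal ideal of $\OO_{X,y}$ acts invertibly on $E(x)_y$, so $k(y)\otimes^{\mathbb{L}}E(x)_y = 0$. Theorem \ref{bass} gives $C(E(x)) = E(x)$, and (1) follows.

Suppose $X$ is regular, and let $A$ be an acyclic homotopically minimal complex of injectives. The $R$-module $k$ is perfect, so the proof of Lemma \ref{localhom} shows that $\Hom_R(k,A_x)$ is acyclic. It also has zero differential, so it vanishes. This holds for all $x$, hence $A = 0$. Thus every acyclic complex of injectives is contractible, and Corollary \ref{recollement} shows that every complex of injectives is cellular.

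Conversely, suppose an injective resolution of $k(x)$ is cellular. Then it is homotopy equivalent to $C(k(x))$, so $H^n\Hom_R(k,C(k(x))_x) = 0$ for $n<0$. By Theorem \ref{bass}, $\Tor^R_j(k,k) = 0$ for $j \gg 0$. So $R$ is regular.
\end{proof}

\begin{remark}
For affine schemes, (2) amounts to the known fact that a Noetherian ring is regular exactly when its acyclic complexes of injectives are contractible \cite{II09}.
\end{remark}

\section{Example: A Separated Scheme}\label{egsec}

In this section we show that the theorem of \cite{BN93} needs quasicompactness. The first ingredient is an injective module with non-zero higher local cohomology. Such modules go back to Verdier's example in \cite{SGA6}, and we include a short construction.

Let $k$ be a field. Let $A$ be a commutative $k[s,t]$-algebra, and let $Z \subseteq V = \Spec A$ be the closed subset where $s$ and $t$ vanish. For an $A$-module $G$, the \v{C}ech complex gives
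\[
H^2_Z(V,\widetilde G) \cong H^1(V\setminus Z,\widetilde G) \cong \coker(G_s\oplus G_t \to G_{st}).
\]
We denote this module by $H^2_Z(G)$. It depends only on the $k[s,t]$-module structure of $G$.

\begin{lemma}\label{verdier}
There is a commutative $k[s,t]$-algebra $A$, an injective $A$-module $E$, and elements $\xi_n \in H^2_Z(E)$ with $s^n\xi_n \neq 0$ for all $n \geq 0$.
\end{lemma}

\begin{proof}
Let $L$ be the graded dual of $k[s,t]$, so that $\Hom_k(L,k) \cong k[[s,t]]$. Let $A = k[s,t]\oplus L$ be the trivial square zero extension. The $A$-module $E = \Hom_k(A,k)$ is injective. As a $k[s,t]$-module it has $k[[s,t]]$ as a summand. Take $\xi_n$ to be the class of $s^{-n-1}t^{-1}$ in $H^2_Z(k[[s,t]])$.
\end{proof}

\begin{theorem}\label{separated}
There is an open subscheme $X$ of an affine scheme and an injective object $G \in \QCoh(X)$ with $H^2(X,G) \neq 0$. The functor $\Psi_X$ is not full, although $\Psi_U$ is an equivalence for every quasicompact open $U \subseteq X$.
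\end{theorem}

\begin{proof}
Take $A$ and $E$ as in Lemma \ref{verdier}. Let $B$ be the ring of eventually constant sequences in $k$, and let $Y = \Spec(A\otimes_k B)$. The standard idempotents of $B$ define pairwise disjoint open and closed copies $V_0,V_1,\ldots$ of $V$ in $Y$. Let $Z_n \subseteq V_n$ be the copy of $Z$. Put
\[
W = D(s)\cup D(t) \subseteq Y, \qquad X = W\cup\bigcup_{n \geq 0}V_n.
\]
The closed subset $X \setminus W$ of $X$ is the union of the $Z_n$. It lies in the open subset $\bigsqcup_n V_n$.

The module $E\otimes_k B$ defines a quasicoherent sheaf on $X$ which restricts to $\widetilde E$ on each $V_n$. Embed this sheaf in an injective object $G$ of $\QCoh(X)$, and put $G_n = \Gamma(V_n,G)$. By excision, the local cohomology sequence gives an exact sequence of $k[s,t]$-modules
\[
H^1(W,G) \to \prod_{n \geq 0}H^2_Z(G_n) \to H^2(X,G).
\]
The inclusion $E \subseteq G_n$ splits because $E$ is injective. So the $\xi_n$ define an element $\xi$ of the product which is not killed by any power of $s$.

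On the other hand, $H^1(W,G)$ is a quotient of the cokernel of
\[
\Gamma(D(t),G) \to \Gamma(D(st),G) = \Gamma(D(t),G)[s^{-1}].
\]
So each element of $H^1(W,G)$ is killed by a power of $s$. Hence $\xi$ has non-zero image in $H^2(X,G)$.

It follows that $\Hom_{\D(X)}(\OO_X,\Sigma^2G) \neq 0$, while the same group computed in $\D(\QCoh(X))$ is zero. The claim about quasicompact opens is \cite[Corollary 5.5]{BN93}, since they are separated.
\end{proof}

\section{Two Problems on Immaculate complexes}\label{immacsec}

Let $X$ be a locally Noetherian scheme again. We use the following facts from \cite[Proposition 2.3 and the proof of Lemma 7.8]{Goo26}. There are no non-zero maps from $k(x)$ or $E(x)$ to $E(y)$ unless $y \in \overline{\{x\}}$. We have $\End(E(x)) \cong \widehat{\OO}_{X,x}$ and $\Hom(k(x),E(x)) \cong k(x)$. Finally, $k(x)$ has an injective resolution by finite sums of copies of $E(x)$.

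Our treatment of $t$-structures adapts Neeman's strategy for perfect complexes \cite{Nee24}, which is to truncate approximations to a given object. The next lemma lets us do this one point at a time, so no single generator is needed.

\begin{lemma}\label{ABlemma}
Let $x \in X$ be a closed point, $d = \dim\OO_{X,x}$ and $N \in \Dim(X)$. If $\Hom_{\D(X)}(E(x),\Sigma^iN) = 0$ for all $i \leq d$, then $\Hom_{\D(X)}(k(x),N) = 0$.
\end{lemma}

\begin{proof}
We may assume $N$ is bounded and its terms are finite sums of indecomposable injectives. Put $R = \widehat{\OO}_{X,x}$. As $x$ is closed, $P = \Hom_X(E(x),N)$ is a bounded complex of finitely generated free $R$-modules. Restriction along $k(x) \subseteq E(x)$ gives $P\otimes_R k(x) \cong \Hom_X(k(x),N)$.

By assumption $P$ is exact in degrees at most $d$. So, up to shift, $\sigma_{\leq d+1}P$ is a finite free resolution of $Q = \coker(P^d \to P^{d+1})$. By the Auslander--Buchsbaum formula, $Q$ has projective dimension at most $d$. Therefore
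\[
\Hom_{\D(X)}(k(x),N) = H^0(P\otimes_R k(x)) = \Tor^R_{d+1}(Q,k(x)) = 0. \qedhere
\]
\end{proof}

\begin{theorem}\label{tstructure}
A locally Noetherian scheme $X$ is regular if and only if $\Dim(X)$ admits a bounded $t$-structure.
\end{theorem}

\begin{proof}
If $X$ is regular, the standard $t$-structure restricts by \cite[Theorem 7.9]{Goo26}.

Conversely, let $(\T^{\leq 0},\T^{\geq 0})$ be a bounded $t$-structure. Every point of $X$ specialises to a closed point \cite[Tag 02IL]{Stacks}. So it suffices to show that $\OO_{X,x}$ is regular for each closed point $x$. Let $d$ be its dimension. Choose $c \geq 0$ with $E(x) \in \T^{\geq -c}\cap\T^{\leq c}$, and put $m = c+d+1$ and $n = m+c$. By Lemma \ref{ABlemma}, there are no non-zero maps from $k(x)$ to objects of $\T^{\geq m}$.

Let $k(x) \to I$ be a resolution by finite sums of copies of $E(x)$, and put $I_j = \sigma_{\leq j}I \in \Dim(X)$. Choose a triangle
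\[
Y \to I_n \to Y' \qquad\text{with } Y \in \T^{\leq m-1} \text{ and } Y' \in \T^{\geq m}.
\]
The canonical map $k(x) \to I_n$ factors through $Y$.

For $j \geq n$ there is a triangle $I_{j+1} \to I_j \to \Sigma^{-j}I^{j+1}$. Its last term lies in $\T^{\geq j-c} \subseteq \T^{\geq m}$. So the map $Y \to I_n$ lifts successively to every $I_j$. Take $j > n$ so large that the cohomology sheaves of $Y$ vanish in degrees at least $j$. Then the lift $Y \to I_j$ factors in $\D(X)$ through the standard truncation $\tau_{\leq j-1}I_j \cong k(x)$.

We have factored the canonical map as
\[
k(x) \to Y \to k(x) \to I_n.
\]
Both the whole composite and the last map are isomorphisms on $H^0$. So $k(x)$ is a summand of $Y$, which is isomorphic to a bounded complex of injectives. Taking stalks shows that $k(x)$ has finite injective dimension over $\OO_{X,x}$. Hence this ring is regular.
\end{proof}

For a separated scheme $X$ over a field $k$, put $HH^*_k(X) = \Ext^*_{X\times_k X}(\Delta_*\OO_X,\Delta_*\OO_X)$. Conjecture 11.8 of \cite{Goo26} predicts that this agrees with the Hochschild cohomology of the $k$-linear category $\inj(X)$. Recall that $HH^1_k$ of a $k$-linear category is its space of $k$-linear derivations modulo the inner ones.

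\begin{theorem}\label{HH}
Let $X$ be a smooth connected projective curve over a field $k$. Then $HH^1_k(\inj(X))$ is infinite-dimensional, while $HH^1_k(X)$ is finite-dimensional.
\end{theorem}

\begin{proof}
The second claim holds because $X \times_k X$ is projective.

Let $\eta$ be the generic point and $K$ the function field. The sheaf $E(\eta)$ is the constant sheaf $K$. For a closed point $x$, the sheaf $E(x)$ is the skyscraper $K/\OO_{X,x}$. Apart from endomorphisms, the only non-zero maps in $\inj(X)$ go from $E(\eta)$ to some $E(x)$.

Take any family $f = (f_x) \in \prod_x K$ indexed by the closed points. Define $\delta_f$ to be zero on all endomorphisms, and put
\[
\delta_f(h) = h\circ f_x \quad\text{for } h\colon E(\eta) \to E(x).
\]
Since $\End(E(\eta)) = K$ is commutative, $\delta_f$ is a derivation. So we obtain a linear map $\prod_x K \to HH^1_k(\inj(X))$.

Suppose $\delta_f$ is inner. Then there are $a \in K$ and $b_x \in \End(E(x))$ such that $hf_x = b_xh - ha$ for all $h$. Take $h$ to be the projection $K \to K/\OO_{X,x}$ and evaluate at $1$. This gives $f_x + a \in \OO_{X,x}$ for every $x$. Hence $f_x \in \OO_{X,x}$ for all but finitely many $x$. As $X$ has infinitely many closed points, the families with this property have infinite codimension in $\prod_x K$.
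\end{proof}

\section{A Variant: Algebraic Stacks}\label{stacksec}

In this section $X$ is an algebraic stack. We take $\OO_X$-modules on the lisse-\'etale site and identify open substacks with open subsets of the underlying space $|X|$. Both $\Mod\OO_X$ and $\QCoh(X)$ are Grothendieck categories \cite[Tag 0781]{Stacks}. Remark \ref{general} still holds, since an open substack is a subobject of the final object of the topos.

Following \cite{HNR19}, a stack is \emph{affine-pointed} if every morphism to it from the spectrum of a field is affine. This holds if the diagonal is quasi-affine or quasi-finite.

\begin{defn}
An open substack $U \subseteq X$ is \emph{small} if it is Noetherian and affine-pointed, and $\Dq(U)$ is compactly generated.
\end{defn}

We assume from now on that the small opens cover $X$, and we check the results of Section \ref{injsec}.

\begin{lemma}\label{stackperf}
Open substacks of small opens are small, and Theorem \ref{perffacts} holds for small opens.
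\end{lemma}

\begin{proof}
Let $j\colon W \to U$ be an open immersion with $U$ small. Then $W$ is Noetherian and affine-pointed. The functor $\mathbb{R}j_*\colon\Dq(W) \to \Dq(U)$ is fully faithful, and it preserves coproducts by \cite[Theorem 2.6]{HR17}. So its left adjoint $j^*$ preserves compact objects and sends generators to generators. Hence $W$ is small.

Compact objects are perfect by \cite[Lemma 4.4]{HR17}, which completes Theorem \ref{perffacts} (2). Part (3) follows from \cite[Lemma 4.5]{HR17}, and part (1) is proved in \cite[Appendix C]{HNR19}.
\end{proof}

\begin{lemma}\label{stackinj}
Theorem \ref{injfacts} holds for $X$.
\end{lemma}

\begin{proof}
First consider an open immersion $j\colon W \to U$ of small opens. The category $\QCoh(U)$ is locally Noetherian \cite[Proposition 15.4]{LMB00}, so its injectives are closed under sums. Call $F \in \QCoh(U)$ torsion if $j^*F = 0$.

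We claim an essential extension $T \subseteq F$ of a torsion sheaf is torsion. Intersecting with coherent subsheaves, we may assume $F$ is coherent. Let $\mathcal{I}$ be an ideal defining the complement of $W$. The Artin--Rees lemma, applied on a smooth affine cover, gives $\mathcal{I}^nF\cap T = 0$ for some $n$. So $\mathcal{I}^nF = 0$, as claimed.

Now let $F \subseteq G$ be essential, and suppose $H \subseteq j^*G$ meets $j^*F$ trivially. Let $G' \subseteq G$ be the preimage of $j_*H$. Then $G'\cap F$ is torsion and essential in $G'$. So $G'$ is torsion and $H = j^*G' = 0$. This proves Theorem \ref{injfacts} (3).

Let $E \in \QCoh(U)$ be injective. By the claim its largest torsion subsheaf $T$ is injective, so $E = T\oplus E'$. The map $E' \to j_*j^*E'$ is a split mono with torsion cokernel. Its target has no torsion, so it is an isomorphism. Thus $E \to j_*j^*E$ is a split epi, and $\Hom_U(F,E) \to \Hom_W(j^*F,j^*E)$ is surjective for all $F$. Also $j^*E$ is injective. Indeed, a mono $j^*E \to G$ gives a mono $E' \to j_*G$, which splits, and we can restrict the splitting.

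Next suppose $E \in \QCoh(X)$ is injective on each member of a cover by small opens. By the last paragraph, the sheaf $\mathcal{H}(F)\colon U \mapsto \Hom_U(F|_U,E|_U)$ on $|X|$ is locally flasque, and so it is flasque. The functor $F \mapsto \mathcal{H}(F)$ is exact, as this can be checked locally. Taking global sections of flasque sheaves is exact, so $E$ is injective.

Finally, fix a well-ordered cover $(V_\alpha)$ by small opens and let $F \in \QCoh(X)$. We glue the injective hulls $E_\alpha$ of the sheaves $F|_{V_\alpha}$ by transfinite recursion. Suppose $F \subseteq E$ has been constructed over $U_\alpha = \bigcup_{\beta<\alpha}V_\beta$. Over $U_\alpha\cap V_\alpha$ the sheaf $E_\alpha$ is injective, so the identity of $F$ extends to a map $E \to E_\alpha$ there. Locally this is a map between injective hulls of $F$. So it is an isomorphism and we can glue along it.

This embeds $F$ in a sheaf which is injective on every $V_\alpha$. If $F$ is injective then it is a summand of that sheaf, and so is injective on every $V_\alpha$. Parts (1) and (2) of Theorem \ref{injfacts} now follow from the preceding paragraphs.
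\end{proof}

\begin{theorem}\label{stacks}
Let $X$ be an algebraic stack which is covered by small opens. Then Theorem \ref{resolution} and Corollary \ref{recollement} hold for $X$, and $\Psi_X$ is an equivalence.
\end{theorem}

\begin{proof}
Sections \ref{localsec} and \ref{gluesec} use only the statements of Section \ref{injsec}, gluing of sheaves along open covers, and the left completeness of $\Dq(X)$. The first hold by Lemmas \ref{stackperf} and \ref{stackinj}, with Lemma \ref{flasque} applied to $|X|$. The last holds for all algebraic stacks \cite[Appendix B]{HNR19}.
\end{proof}

\begin{cor}
The functor $\Psi_X$ is an equivalence in each of the following cases.
\begin{enumerate}
\item $X$ is a locally Noetherian algebraic stack with quasi-finite separated diagonal, for example a quasiseparated locally Noetherian algebraic space.
\item $X$ is the stack of coherent sheaves, or of vector bundles, on a projective variety over a field of characteristic zero.
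\end{enumerate}
\end{cor}

\begin{proof}
In (1), every quasicompact open is small by \cite[Theorem A]{HR17}. In (2), $X$ has affine diagonal and is covered by opens $[Y/\mathrm{GL}_n]$, where $Y$ is an open subscheme of a projective Quot scheme with its linearised action. These opens are small by \cite[Theorem B]{HR17}.
\end{proof}

\begin{remark}
Some local hypothesis is needed in Theorem \ref{stacks}, since $\Psi_X$ is not full for $X = B\mathbb{G}_a$ in positive characteristic \cite[Theorem 1.3]{HNR19}. We have not determined whether compact generation can be replaced by the weaker assumption that each $\Psi_U$ is an equivalence.
\end{remark}

\end{document}
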